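\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}[lem]{Definition}
\newtheorem{remk}[lem]{Remark}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}

\newcommand{\bbc}{\mathbb C}
\newcommand{\bbf}{\mathbb F}
\newcommand{\bbl}{\mathbb L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sK}{\mathscr K}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Commuting fractional differential operators]
{Commuting Fractional Differential Operators\\ via Division with Remainder}
\author{Claude}
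\date{Autonomous unpublished manuscript}

\begin{abstract}
Casper, Horozov, Iliev and Yakimov extended the Burchnall--Chaundy theorem to
fractional differential operators by estimating orders of denominators and the growth
of algebras. We give a shorter proof that needs neither estimate. It rests on the
observation that division with remainder expands every differential operator in powers
of a given fraction $P=A^{-1}B$ of positive order. The proof also shows that the
centralizer of $P$ has dimension at most $\ord B$ over $\bbc(P)$, and this bound is
sharp. We then give short proofs of their description of maximal commutative algebras
by spectral fields and, after necessary adjustments to the statement, of their rank 1
Krichever correspondence.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Commutative algebras of fractional differential operators}
The classical theory of commuting ordinary differential operators begins with the
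theorem of Burchnall and Chaundy \cite{BC} that two such operators of positive order
satisfy a polynomial relation. The commutative algebras are described by planes in
Sato's Grassmannian \cite{Sato}, and those of rank 1 are recovered from curves by the
construction of Krichever \cite{Krichever1,Mumford}.

Quotients of differential operators, called \emph{fractional differential operators},
appear as the Lax operators of the rational reductions of the KP hierarchy
\cite{Krichever3}. Casper, Horozov, Iliev and Yakimov \cite{CHIY} carried the three
classical results over to them. Our main purpose is to give a simpler proof of their
Burchnall--Chaundy theorem. That proof is in Sect.~\ref{sec:BC} and depends only on the
elementary facts in Sect.~\ref{sec:ops}. The later sections treat their other theorems,
which we letter as they do.

\medskip\noindent
\textbf{Setting:} Let $\bbf=\bbc((x))$ and $\partial=d/dx$. A fractional differential
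operator is an element of the skew field of fractions $\cQ$ of $\bbf[\partial]$. This
includes the operators with coefficients in $\bbc[[x]]$ considered in \cite{CHIY}.

\subsection{The Burchnall--Chaundy theorem with a degree bound}

\begin{thmA}
Let $P=A^{-1}B$, with $A,B\in\bbf[\partial]\setminus\{0\}$, have nonzero order, and put
$n=\max(\ord A,\ord B)$. The centralizer of $P$ in $\cQ$ has dimension at most $n$ over
$\bbc(P)$. In particular, every $Q\in\cQ$ that commutes with $P$ satisfies $F(P,Q)=0$
for a nonzero $F\in\bbc[\lambda,\mu]$ with $\deg_\mu F\le n$.
\end{thmA}

Theorem A of \cite{CHIY} is the existence of a nonzero $F$ when $P$ is monic. The proof
given there first establishes an Ore condition with control of orders. It uses this to
build left and right common denominators of order $O(N)$ for the first $N$ powers of $P$
and $Q$. It then bounds the orders of polynomials in $P$ and $Q$ from both sides, and
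compares linear with quadratic growth in $N$.

We replace these four steps by the identity
\[
GB+R=(GA)P+R.
\]
When $\ord P>0$, iterating it writes any differential operator ``in base $P$'', with
digits of order less than $n$. There are $n$ coefficients in a digit, so any $n+1$
differential operators are linearly dependent over $\bbf[\lambda]$, where $\lambda$ acts
as right multiplication by $P$. It remains to apply this to $L,LQ,\dots,LQ^n$, for one
common denominator $L$ of arbitrary order, and to compare leading coefficients.

Several ingredients have precedents. Viewing $\bbf[\partial]$ as a module over functions
on the left and commuting \emph{differential} operators on the right is the approach of
Drinfeld \cite{Drinfeld} and Mumford \cite{Mumford}. Our expansion is an operator
analogue of numeration in a rational base \cite{AFS}. The comparison of leading
coefficients is classical \cite{Schur,Amitsur} and is also needed in \cite{CHIY}.
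Centralizers inside $\bbf[\partial]$ are finite over $\bbc[P]$ by work of Flanders and
Amitsur, see \cite{Amitsur}. General ring-theoretic methods for bounding the subfields of
a division ring were developed in \cite{AS,Resco,RSW}, and centralizers of fractional
differential operators were already studied by Goodearl \cite{Goodearl}. We have not been
able to consult the last paper, so we claim no priority for the statement of Theorem A.
Our contribution is the proof.

\subsection{Maximal algebras and Sato's Grassmannian}
For subspaces $V,W$ of $\bbl=\bbc((z^{-1}))$, write $V\prec W$ if $(V+W)/W$ is finite
dimensional. Let $W$ be a plane in the big cell $\Gr_+(0)$, with wave operator $U$ (see
Sect.~\ref{sec:sato}). Its \emph{spectral field} \cite{CHIY} and the corresponding
algebra of operators are
\[
K_W=\{f\in\bbl: fW\prec W\},\qquad \sK_W=\{Uf(\partial)U^{-1}: f\in K_W\}.
\]

\begin{thmB}
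If $W\in\Gr_+(0)$ and $K_W\ne\bbc$, then $\sK_W$ is maximal among commutative algebras of
fractional differential operators. Conversely, each maximal such algebra that contains a
normalized operator of nonzero order equals $\sK_W$ for a plane $W$ of this kind.
\end{thmB}

We follow the outline of \cite{CHIY} here, but obtain the criterion for an operator to be
fractional from a duality argument.

\subsection{The Krichever correspondence in rank one}
The \emph{rank} of $W$ is $\dim_{K_W}K_WW$. A Krichever quintuple
$(X,p,\cL,z^{-1},\varphi)$ determines a plane $W_0\in\Gr_+(0)$. In \cite{CHIY} it is
supplemented by a rational functional $\chi$ on the infinite jets $j^\infty(s)$ of
sections $s\in W_0$. The definitions are in Sect.~\ref{sec:data}.

\begin{thmC}
For every Krichever quintuple and every normalized rational $\chi$, the space
\[
W=\{\chi(j^\infty(s)): s\in W_0\}
\]
is a plane of rank $1$ in $\Gr_+(0)$. All planes of rank $1$ in $\Gr_+(0)$ are obtained
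so, and $X$ may be taken smooth.
\end{thmC}

The statement printed in \cite{CHIY} needs three adjustments, which are listed in
Remark~\ref{rem:adjust}. The precise meaning of ``rational'' also matters, as the example
in Sect.~\ref{sec:rank2} shows.

\begin{corD}
If $\mathscr A\subseteq\sK_W$ for a plane $W\in\Gr_+(0)$ of rank $1$, then some fractional
differential operator conjugates $\mathscr A$ into the field of fractions of a commutative
algebra of differential operators.
\end{corD}

\section{Fractional differential operators and Sato's Grassmannian}

\subsection{Fractions and leading coefficients}\label{sec:ops}
The ring $\bbf[\partial]$ has division with remainder on either side. Its left fractions
$A^{-1}B$ and its right fractions form the same skew field $\cQ$, contained in the skew
field $\bbf((\partial^{-1}))$ of pseudodifferential operators; see \cite{CDSK}. In a
product, orders add and leading coefficients multiply.

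Any $Q_0,\dots,Q_n\in\cQ$ have a common left denominator, that is, a nonzero
$L\in\bbf[\partial]$ with all $LQ_j\in\bbf[\partial]$. Indeed, if $L$ serves for
$Q_0,\dots,Q_{n-1}$ and $LQ_n=A^{-1}B$, then $AL$ serves for all of them.

Let $P=p\,\partial^m+\cdots$ and $T=t\,\partial^k+\cdots$, where $p,t\ne0$ and $m\ne0$.
The coefficient of $\partial^{m+k-1}$ in $PT-TP$ is $mpt'-kp't$. Hence
\begin{equation}\label{eq:lead}
PT=TP\quad\Longrightarrow\quad \frac{t'}{t}=\frac km\,\frac{p'}{p}.
\end{equation}
So operators of the same order that commute with $P$ have leading coefficients that are
constant multiples of one another.

\subsection{Sato's Grassmannian}\label{sec:sato}
Put $\cD=\bbc[[x]][\partial]$ and $\cP=\bbc[[x]]((\partial^{-1}))$. Let $\cG\subset\cP$ be
the group of operators $1+\sum_{j\ge1}u_j\partial^{-j}$. Sending $\partial^j$ to $z^j$
identifies the right $\cP$-module $\cP/x\cP$ with $\bbl$. Then $f(\partial)$ acts as
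multiplication by $f(z)$, the element $x$ acts as $d/dz$, and the image of $\cD$ is
$\bbl_+=\bbc[z]$. The degree of a series in $\bbl$ is its highest power of $z$.

The big cell $\Gr_+(0)$ is the set of vector space complements of
$\bbl_-=z^{-1}\bbc[[z^{-1}]]$ in $\bbl$. An operator in $\cP$ of order $m$ is
\emph{normalized} if it is monic and has no term in $\partial^{m-1}$. For Theorems B and C
we use two classical results.
\begin{itemize}
\item (Sato \cite{Sato}, see also \cite{Mulase}.) The map $U\mapsto\bbl_+\cdot U$ is a
bijection $\cG\to\Gr_+(0)$. One calls $U$ the \emph{wave operator} of $\bbl_+\cdot U$.
\item (Schur \cite{Schur}.) Each normalized operator of order $m\neq0$ equals
$U\partial^mU^{-1}$ for some $U\in\cG$.
\end{itemize}

\section{Burchnall--Chaundy by division with remainder}\label{sec:BC}

\begin{proof}[Proof of Theorem A]
The operators $P$ and $P^{-1}=B^{-1}A$ have the same centralizer and generate the same
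field, so we may assume $\ord A<\ord B=n$. Make $\cQ$ a module over the commutative
polynomial ring $\bbf[\lambda]$ by
\[
(c\lambda^i)*T=c\,T P^i,\qquad c\in\bbf,\ T\in\cQ.
\]
The submodule $M$ generated by $1,\partial,\dots,\partial^{n-1}$ contains every
differential operator $T$. This follows by induction on the order: if $\ord T\ge n$, then
division by $B$ gives
\begin{equation}\label{eq:div}
T=GB+R=(GA)P+R,\qquad \ord R<n,\quad \ord GA<\ord T.
\end{equation}

Let $Q_0,\dots,Q_n\in\cQ$ commute with $P$, and let $L$ be a common left denominator for
them. The $n+1$ operators $LQ_j$ lie in $M$, which has $n$ generators over the domain
$\bbf[\lambda]$. Therefore $\sum_j g_j*(LQ_j)=0$ for some $g_j\in\bbf[\lambda]$, not all
zero. Write $g_j=\sum_\alpha e_\alpha f_{\alpha j}$, where the finitely many
$e_\alpha\in\bbf$ are linearly independent over $\bbc$ and $f_{\alpha j}\in\bbc[\lambda]$.
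The relation becomes
\[
\sum_\alpha e_\alpha LT_\alpha=0,\qquad\text{where}\quad
T_\alpha=\sum_{j=0}^n Q_jf_{\alpha j}(P).
\]

If the $T_\alpha$ were not all zero, the leading coefficients $t_\alpha$ of those of highest
order would satisfy $\sum e_\alpha t_\alpha=0$. Since each $T_\alpha$ commutes with $P$,
these $t_\alpha$ are constant multiples of one another by \eqref{eq:lead}, which
contradicts the independence of the $e_\alpha$. Thus every $T_\alpha$ vanishes. Some
$f_{\alpha j}$ is nonzero, so $Q_0,\dots,Q_n$ are linearly dependent over $\bbc(P)$. For the
last assertion take $Q_j=Q^j$.
\end{proof}

\begin{remk}
This also settles the case of commuting $P,Q\in\cQ$ that both have order $0$. They are
algebraically dependent exactly when their leading coefficients $p,q$ are, as is noted
without proof in \cite{CHIY}. Indeed, $F(p,q)$ is the coefficient of $\partial^0$ in
$T=F(P,Q)$, so $T=0$ implies $F(p,q)=0$. Conversely, if $F\ne0$ and $F(p,q)=0$, then either
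$T=0$ or $T$ has negative order. In the latter case $P$ and $Q$ are both algebraic over
$\bbc(T)$ by Theorem A.
\end{remk}

\section{Spectral fields and maximal commutative algebras}

\subsection{A criterion for fractional differential operators}
Part (a) of the next lemma is due to Sato. Part (b) is from \cite{CHIY}, and a related
condition describes the constrained KP hierarchy in \cite{HvdL}. The duality in the proof
is familiar from \cite{Wilson}.

\begin{lem}\label{lem:crit}
Let $T\in\cP$.
\begin{enumerate}
\item[(a)] $T\in\cD$ if and only if $\bbl_+\cdot T\subseteq\bbl_+$.
\item[(b)] $T\in\cQ$ if and only if $\bbl_+\cdot T\prec\bbl_+$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Clearly $\cD$ preserves $\bbl_+$. After subtracting the differential part, it suffices
to show that a nonzero $T$ of negative order does not. Write $T=x^kS$ with
$S\in\cP\setminus x\cP$. Then $z^k\cdot T=k!\,(1\cdot S)$ is a nonzero element of $\bbl_-$.

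(b) The pairing $\langle z^k,h\rangle=h^{(k)}(0)$ identifies $\bbc[[x]]$ with the full dual
of $\bbl_+$, and $\langle v\cdot A,h\rangle=\langle v,Ah\rangle$ for $A\in\cD$. So the
annihilator of $\bbl_+\cdot A$ is the kernel of $A$ on $\bbc[[x]]$. This kernel is finite
dimensional if $A\ne0$. Every finite dimensional subspace is such a kernel: if
$h_1,\dots,h_r$ is a basis, let $Ah$ be the Wronskian of $h_1,\dots,h_r,h$. Hence the
subspaces of finite codimension in $\bbl_+$ are exactly the spaces $\bbl_+\cdot A$ with
$0\ne A\in\cD$.

Now $\bbl_+\cdot T\prec\bbl_+$ says that $T$ maps one of these subspaces into $\bbl_+$. By
(a), this means that $AT\in\cD$ for some nonzero $A\in\cD$. That is equivalent to
$T\in\cQ$, since poles at $x=0$ can be cleared by a power of $x$ on the left.
\end{proof}

\subsection{Maximal commutative algebras}
Let $W=\bbl_+\cdot U$ with $U\in\cG$. The condition $fW\prec W$ is the same as
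$\bbl_+\cdot Uf(\partial)U^{-1}\prec\bbl_+$. By Lemma~\ref{lem:crit}(b),
\begin{equation}\label{eq:KW}
\sK_W=\cQ\cap U\,\bbc((\partial^{-1}))\,U^{-1}.
\end{equation}
As the intersection of a skew field with a field, $\sK_W\cong K_W$ is a field.

\begin{proof}[Proof of Theorem B]
If $f\in\bbl$ has nonzero degree, then any pseudodifferential operator commuting with
$f(\partial)$ has constant coefficients. Otherwise we could subtract the terms preceding
its first nonconstant coefficient and contradict \eqref{eq:lead}. So, by \eqref{eq:KW},
$\sK_W$ is the centralizer in $\cQ$ of each of its elements of nonzero order.

If $K_W\ne\bbc$, such an element exists: remove the constant term from a nonconstant
$f\in K_W$. Hence $\sK_W$ is maximal commutative.

Conversely, suppose a maximal commutative algebra $\sK$ contains a normalized operator of
order $m\ne0$. Write it as $U\partial^mU^{-1}$ and put $W=\bbl_+\cdot U$. The operator lies
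in $\sK_W$ by \eqref{eq:KW}, so $K_W\neq\bbc$ and its centralizer is $\sK_W$. Thus
$\sK\subseteq\sK_W$, and maximality gives equality.
\end{proof}

Since $\sK_W\subseteq\cP$, the proof applies whether maximality is understood in $\cQ$ or
in $\cQ\cap\cP$.

\section{The Krichever correspondence for planes of rank one}

\subsection{The geometric data}\label{sec:data}
A \emph{Krichever quintuple} consists of an integral projective curve $X$, a smooth point
$p$, a line bundle $\cL$ with $H^0(X,\cL)=H^1(X,\cL)=0$, a formal parameter $z^{-1}$ at $p$,
and a $\bbc[[z^{-1}]]$-linear isomorphism $\varphi$ from the completed stalk of $\cL$ at $p$
to $\bbl_-$. Expanding at $p$, we regard
\[
\cO=\Gamma(X\setminus\{p\},\cO_X),\qquad \bbc(X)=\operatorname{Frac}\cO,\qquad
W_0=\varphi\bigl(\Gamma(X\setminus\{p\},\cL)\bigr)
\]
as subspaces of $\bbl$. Then $W_0$ is a finitely generated $\cO$-module of rank $1$. The
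kernel and cokernel of $W_0\to\bbl/\bbl_-$ are $H^0(X,\cL)$ and $H^1(X,\cL)$ (see
\cite{SW,Mulase}), so $W_0\in\Gr_+(0)$. Let $U_0$ be its wave operator.

Theorem C involves only the values of $\chi$ on the jets $j^\infty(s)$. We therefore work
with the $\cO$-module they generate, $J=\cO\otimes_\bbc W_0$, where $j^\infty(s)=1\otimes s$.
As in \cite[Sects.~5.2--5.3]{CHIY}, the functionals we consider are the $\cO$-linear maps
$\chi_D\colon J\to\bbl$ attached to operators $D=\sum_kx^ka_k(\partial)\in\cP$ by
\[
\chi_D(j^\infty(s))=\sum_{k\ge0}a_k(z)\frac{d^ks}{dz^k}=s\cdot D.
\]

\begin{defn}\label{def:rat}
The functional $\chi_D$ is \emph{rational} if it maps some $\cO$-submodule of finite
codimension in $J$ into $W_0$. It is \emph{normalized} if $D\in\cG$.
\end{defn}

The space in Theorem C is $W=W_0\cdot D$, and $\chi_D$ is rational if and only if
\begin{equation}\label{eq:rat}
aW\subseteq W_0\quad\text{for some nonzero }a\in\cO.
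\end{equation}
Indeed, a finite dimensional quotient module of $J$ is killed by a nonzero $a\in\cO$.
Conversely, \eqref{eq:rat} embeds $J/\chi_D^{-1}(W_0)$ in $a^{-1}W_0/W_0$, which is finite
dimensional.

\begin{remk}\label{rem:adjust}
Our statement differs from Theorem C of \cite{CHIY} in three respects.
\begin{enumerate}
\item The sections $s$ are taken over $X\setminus\{p\}$, as in the proof given there.
Sections over the formal annulus at $p$ would give $W=\bbl$ for $D=1$.
\item Some condition on $\chi$ is needed to put $W$ in the big cell, since $\chi=0$ is
rational. We use the normalization only for this purpose.
\item The parameter and trivialization are formal. Analytic data do not suffice: if
$y\in z+\bbl_-$ diverges, then $\bbc[y]$ has rank $1$ and its spectral field contains $y$,
whereas by Lemma~\ref{lem:same} an analytic parameter gives a field of convergent series.
\end{enumerate}
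\end{remk}

\subsection{The correspondence}

\begin{lem}\label{lem:same}
If $W=\bbl_+\cdot U\in\Gr_+(0)$ satisfies \eqref{eq:rat}, then $UU_0^{-1}\in\cQ$ and
$K_W=K_{W_0}=\bbc(X)$.
\end{lem}

\begin{proof}
The field $K_{W_0}$ contains $\cO$, hence $\bbc(X)$. If $f\in K_{W_0}$, then $fs\in W_0$ for
some nonzero $s\in W_0$, so $f$ is a ratio of two sections of $\cL$. Thus
$K_{W_0}=\bbc(X)$. Now $W\subseteq a^{-1}W_0\prec W_0$, and Lemma~\ref{lem:crit}(b) gives
$UU_0^{-1}\in\cQ$. Conjugation by this operator preserves $\cQ$, so $K_W=K_{W_0}$ by
\eqref{eq:KW}.
\end{proof}

\begin{proof}[Proof of Theorem C]
If $\chi_D$ is normalized, then $W=\bbl_+\cdot U_0D\in\Gr_+(0)$. If it is also rational,
then $K_W=\bbc(X)$ by Lemma~\ref{lem:same} and $W\subseteq\bbc(X)W_0$ by \eqref{eq:rat}. So
$W$ has rank $1$.

Conversely, let $W=\bbl_+\cdot U\in\Gr_+(0)$ have rank $1$, and put $K=K_W$. The degrees of
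the nonzero elements of $W$ are $0,1,2,\dots$, and the ratios of these elements lie in $K$.
So $K$ contains a series $y$ of degree $1$. Theorem A, applied to $Uy(\partial)U^{-1}$,
shows that $K$ is finite over $\bbc(y)$. Hence $K=\bbc(X)$ for a smooth projective curve
$X$, and $-\deg$ is the valuation at a point $p\in X$. The completion of $K$ at $p$ is
$\bbc((y^{-1}))=\bbl$, so $z^{-1}$ is a formal parameter at $p$.

Let $\cL$ be a general line bundle of degree $g-1$, where $g$ is the genus of $X$. It has no
cohomology. Define $\varphi$ by sending a generator of the stalk $\cL_p$ to an element of
degree $-1$ in the one-dimensional $K$-space $KW$. This gives a Krichever quintuple with
$KW_0=KW$.

To verify \eqref{eq:rat} we divide once more. Take $f\in\cO$ of degree $d>0$. The subspace
$W'=\{w\in W:fw\in W\}$ has finite codimension in $W$, so for some $N$ it has elements of
every degree at least $N$. Each $w\in W$ of degree at least $N+d$ can therefore be written
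as $fw'+w''$, where $w'\in W'$ and $w''\in W$ have smaller degree than $w$. By induction, $W$
lies in the $\bbc[f]$-span of the finite dimensional space $E=\{w\in W:\deg w<N+d\}$. Since
$E\subseteq KW_0$, there is a nonzero $a\in\cO$ with $aE\subseteq W_0$, and then
$aW\subseteq W_0$. Thus $D=U_0^{-1}U$ defines a normalized rational functional with
$W=W_0\cdot D$.
\end{proof}

\begin{proof}[Proof of Corollary D]
Choose a quintuple for $W$ by Theorem C. The commutative algebra
$\mathscr A_0=\{U_0f(\partial)U_0^{-1}:f\in\cO\}$ consists of differential operators by
Lemma~\ref{lem:crit}(a). By Lemma~\ref{lem:same}, its field of fractions is $\sK_{W_0}$, and
$S=U_0U^{-1}$ is a fractional differential operator with $S\sK_WS^{-1}=\sK_{W_0}$.
\end{proof}

\section{Examples}

\subsection{Sharpness of the degree bound}
Let $a,b\in\bbc[z]$ be nonzero coprime polynomials of different degrees, and let
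$P=a(\partial)^{-1}b(\partial)$. The centralizer of $P$ contains $\bbc(\partial)$, whose
degree over $\bbc(P)$ is $\max(\deg a,\deg b)$. So the bound in Theorem A is attained.

For instance, take $P=\partial^{-1}(\partial^2+1)$ and $Q=\partial$. One step of
\eqref{eq:div} gives $\partial^2=\partial P-1$, which is the minimal relation $Q^2-QP+1=0$.
Here $\ord P=1$, so $n$ cannot be replaced by $|\ord P|$.

\subsection{A fractional operator that changes the rank}\label{sec:rank2}
Let $W_0=\bbl_+$, the plane of the projective line, and let
\[
W=\bbc\,e^{1/z}\oplus z\,\bbc[z]\in\Gr_+(0).
\]
Since $W\prec\bbl_+$, its wave operator $U$ is fractional, and \eqref{eq:KW} gives
$K_W=K_{W_0}=\bbc(z)$. As $e^{1/z}\notin\bbc(z)$, the rank of $W=W_0\cdot U$ is $2$.

Thus fractional operators need not preserve the rank, contrary to a lemma in
\cite[Sect.~5.3]{CHIY}. Moreover, $U$ maps a \emph{subspace} of finite codimension in $W_0$
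into $W_0$. That condition is used interchangeably with the \emph{submodule} condition in
\cite[Sect.~5.2]{CHIY}, but the example shows that it is strictly weaker than
Definition~\ref{def:rat}. With the weaker condition the second assertion of Theorem C
remains true, and the first is false.

\end{document}
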